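\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\logit}{\mathrm{logit}\,}
\newcommand{\expit}{\mathrm{expit}}
\newcommand{\done}{\hfill$\Box$}
\allowdisplaybreaks

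\begin{document}

\title{\bf\Large The Equilibrium of Temporal Exponential\\ Random Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Temporal exponential random graph models (ERGMs), including autoregressive networks with dependent edges, are specified through their transitions. Their stationary laws are known only in special cases. We determine these laws for large dense networks. Suppose that a single transition satisfies Dobrushin's condition, which is automatic for autoregressive networks. Then every linearly stable fixed point of the mean map carries a phase, which is reached in $O(\log p)$ steps and lasts for a time exponential in the number $p$ of nodes. For every $K$, the law of the whole network in this phase is within $O(p^{-K})$ in total variation of a static ERGM whose interactions involve at most $18(K+1)^2$ nodes. The normalizing constant of this ERGM is known to the same accuracy. We do not assume reversibility, monotonicity, weak temporal dependence or homogeneous nodes. For exchangeable models we find the leading coefficients in closed form, and show that one equilibrium snapshot determines exactly three functions of the dynamics.
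\end{abstract}

\noindent{\small{\it Key words}: autoregressive networks, ergodicity, metastability, stationary distribution, temporal ERGM, transitivity.}

\section{Introduction}

A dynamic network model says how one snapshot leads to the next, but much of its use depends on where the process settles. Simulation studies start from equilibrium, asymptotic theory averages over it, and a survey that records one network sees nothing else. For $p$ nodes with dependent edges, the equilibrium solves a linear system with $2^{p(p-1)/2}$ unknowns, and little has been known about the solution.

This is a long-standing problem for temporal ERGMs (TERGMs; Hanneke et al., 2010) and their separable version (STERGMs; Krivitsky and Handcock, 2014). Krivitsky (2012) pointed out that no usable expression for the stationary law is available, even when the edges are conditionally independent given the past, and that this obstructs likelihood inference from cross-sectional data. Butts (2024) reports the same gap. Chang et al.\ (2024) met it in their autoregressive (AR) networks with dependent edges. Their chain is ergodic for fixed $p$, but they identify the lack of ergodicity for diverging $p$ as the main theoretical obstacle, and work around it with martingale arguments.

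We solve the problem asymptotically for dense networks. The equilibrium is a static ERGM of bounded order, up to an error in total variation that is smaller than any prescribed power of $p$. The conditions are that a single transition is non-degenerate in the sense of Dobrushin (1968), and that the conditional mean has a linearly stable fixed point. If there are several such points, the result describes the phase around each one.

Earlier results on the equilibrium are of three kinds. It is explicit when the dyads evolve independently (Krivitsky, 2012; Jiang et al., 2023). It is also explicit for special processes built to preserve a given ERGM, which Butts (2024) surveys. Finally, Carnegie et al.\ (2015) proposed an ERGM approximation for STERGMs with constant dissolution rates, and Klumb et al.\ (2022) proved that it becomes exact as the time step tends to zero with the node set fixed. For general dense graph dynamics, laws of large numbers such as that of Garbe et al.\ (2024) describe subgraph densities but not the law of the graph. More is known about static ERGMs, where the density is given in advance. Bhamidi et al.\ (2011), Chatterjee and Diaconis (2013) and Bresler et al.\ (2024) describe their phases and mixing. Ding and Fang (2024) and Winstein (2026) compare them with simpler models in Wasserstein distance, and single out two-stars and triangles as the leading corrections to independence.

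For mean-field particle systems, cumulant bounds and expansions of low-dimensional marginals are due to Duerinckx (2021), Hess-Childs and Rowan (2023) and Bernou and Duerinckx (2024), among others. Networks are more strongly coupled, since there are about $p^2$ variables with interactions of size $1/p$. The equilibrium is typically asymptotically singular to its independent-edge approximation, so its density cannot be expanded around one.

We therefore expand conditional probabilities. The main step shows that the probability of an edge, given any set of other edges in the same snapshot, is a polynomial of bounded order up to a negligible error. To remove the unobserved past, we resample the whole history of one dyad at a time and invert the linear part of the resulting identities. This follows the pattern of the Dyson--Schwinger method (Guionnet, 2019), and uses the orthogonal decomposition of graph statistics (Janson and Nowicki, 1991). We then build the ERGM one edge at a time, as in the sequential models of Fellows (2018).

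Section \ref{sec:frame} sets out the framework, and Section \ref{sec:ex} checks its conditions for the two dependent-edge models of Chang et al.\ (2024). Section \ref{sec:eq} contains the results, and Section \ref{sec:ill} applies them to the transitivity model. All proofs are in the supplement.

{\it Notation.} Let $\cE$ be the set of dyads, that is, two-element subsets of $[p]=\{1,\ldots,p\}$. Thus $|f\setminus e|$ is $0$, $1$ or $2$ as the dyads $e,f$ are equal, adjacent or disjoint. For $F\subset\cE$, let $V(F)$ be its set of nodes and $v(F)=|V(F)|$. A network is a vector $x\in\{0,1\}^{\cE}$. For $w\in[0,1]^{\cE}$, $\Ber(w)$ is the product law with mean $w$. We extend functions of a network multilinearly, so that $\phi(w)$ is the mean of $\phi$ under $\Ber(w)$. For a binary variable $i$, $\partial_i\phi$ is the value of $\phi$ at $i=1$ minus its value at $i=0$, and $\partial_G=\prod_{i\in G}\partial_i$. We write $\|M\|_\infty$ for the largest absolute row sum of a matrix, and $\expit$ for the inverse of the logit. Constants $C,c>0$ and $r\in(0,1)$ may change between occurrences. They do not depend on $p$ or on the nodes and dyads involved, and ``bounded'' has the same meaning. Throughout, $p$ is sufficiently large.

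\section{TERGM framework}\label{sec:frame}

\subsection{Model}

Let $\{X_t\}_{t\ge0}$ be a Markov chain on undirected networks with transition probabilities
\[
P(x,y)=\exp\{\cH(x,y)\}/Z(x),
\]
and let $\pi$ be its stationary law. The following definition expresses the usual dense scaling.

\begin{definition}[Regular functions]
Let $R$ be a bounded set of nodes. A function $\phi(x,y)$ is $R$-regular if
\[
|\partial_G\phi|\le C_{|G|}\,p^{-|V(G)\setminus R|}
\]
for every set $G$ of entries of $(x,y)$, including $G=\emptyset$. Here $V(G)$ is the set of nodes of the corresponding dyads.
\end{definition}

Subgraph densities rooted at $R$ are $R$-regular, even if the copies carry arbitrary bounded weights. So are products of $R$-regular functions, and functions of them with bounded derivatives of every order. This follows from the product and chain rules, because $|V(G)\setminus R|$ is subadditive in $G$.

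\begin{condition}\label{c1}
{\rm(i)} For every dyad $e$, the change statistics $\partial_{x_e}\cH$ and $\partial_{y_e}\cH$ are $e$-regular.
{\rm(ii)} The matrix with entries $D_{ef}=\frac14\max|\partial_{y_e}\partial_{y_f}\cH|$ for $e\ne f$, and $D_{ee}=0$, satisfies $\|D\|_\infty\le r$.
\end{condition}

By part (i), the probability of an edge given the past and the rest of its snapshot lies in $[c_0,1-c_0]$ for a constant $c_0>0$. Part (ii) is Dobrushin's condition for one transition. It does not restrict the dependence on the previous snapshot.

Define the \emph{mean map} by $\Gamma_e(x)=\PP(X_{1,e}=1\mid X_0=x)$. Its extension to $[0,1]^{\cE}$ has a fixed point by Brouwer's theorem.

\begin{condition}\label{c2}
There is a fixed point $\rho=\Gamma(\rho)$ whose Jacobian $A=\{\partial_f\Gamma_e(\rho)\}_{e,f}$ satisfies $\|A^n\|_\infty\le Cr^n$ for all $n\ge1$.
\end{condition}

Condition \ref{c2} is linear stability, and it allows $\|A\|_\infty>1$. Lemma \ref{l:one} in the supplement shows that $\Gamma_e$ is $e$-regular, so $\sum_{f,g}|\partial_f\partial_g\Gamma_e|\le C$. Hence there is a constant $\epsilon_0>0$ such that $|w-\rho|_\infty\le\epsilon_0$ implies $|\Gamma^n(w)-\rho|_\infty\le Cr^n$. The \emph{basin} of $\rho$ is
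\[
\cB=\{x\in\{0,1\}^{\cE}:|\Gamma^{n_0}(x)-\rho|_\infty\le\epsilon_0\},
\]
where $n_0$ is any fixed integer with $(1-2c_0)^{n_0}\le\epsilon_0/2$. The \emph{phase} of $\rho$ is $\pi_\cB=\pi(\cdot\mid\cB)$. If $\cB$ contains every network, then $\pi_\cB=\pi$.

We call the model \emph{exchangeable} if $\cH$ is invariant under relabelling of the nodes and all $\rho_e$ are equal. In that case $A$ acts as a scalar on each of three subspaces: the constant vectors, the vectors $(a_i+a_j)$ with $\sum_ia_i=0$, and their orthogonal complement. The three projections are bounded in $\|\cdot\|_\infty$. Condition \ref{c2} then says only that three numbers lie in $[-r,r]$.

\subsection{Relationship to AR networks and STERGMs}

In the AR(1) networks of Chang et al.\ (2024), the edges are independent given the past. A dyad $e$ forms with probability $\alpha_e(x)$ and dissolves with probability $\beta_e(x)$. Thus $\Gamma_e=(1-x_e)\alpha_e+x_e(1-\beta_e)$ and
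\[
\cH(x,y)=\sum_e\big[y_e\log\Gamma_e(x)+(1-y_e)\log\{1-\Gamma_e(x)\}\big].
\]
Here $D=0$, and Condition \ref{c1} holds whenever $\alpha_e$ and $\beta_e$ are $e$-regular and bounded away from 0 and 1.

For a TERGM or STERGM, let $\cH$ be a finite sum of terms $\beta p^{2-k}N(x,y)$. Here $N$ counts the copies of a pattern on $k$ nodes, possibly with bounded covariate weights, and each edge of the pattern is required to lie in $x$, $y$, $x\cup y$ or $x\cap y$. Condition \ref{c1}(i) always holds. Condition \ref{c1}(ii) restricts only the terms that involve two or more entries of $y$. For example, if the only such term counts the triangles of the formation network $x\cup y$, it holds for $|\beta|<2$.

\section{Two AR network models}\label{sec:ex}

The dependent-edge models of Chang et al.\ (2024) both have, for $e=\{i,j\}$,
\[
\alpha_e=\frac{\xi_i\xi_j\exp(s_e)}{1+\exp(s_e)+\exp(s_e')},\qquad
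\beta_e=\frac{\eta_i\eta_j\exp(s'_e)}{1+\exp(s_e)+\exp(s_e')},
\]
with statistics $s_e,s_e'$ given below. We allow arbitrary node parameters $\xi_i,\eta_i\in[c,1]$. Condition \ref{c1} then holds for all values of the other parameters.

Let $\Gamma^\circ$ be the map obtained by evaluating $s_e$ and $s_e'$ at $w$. These statistics concentrate under $\Ber(w)$. So $\Gamma_e$ and $\Gamma_e^\circ$ differ by $o(1)$, and their derivatives in a set $G$ of at most two dyads differ by $o(p^{-|V(G)\setminus e|})$, uniformly in $w$. With $\lambda_e=1-\alpha_e-\beta_e\in[0,1-c]$ we have
\begin{equation}\label{eq:plug}
\Gamma^\circ_e(w)=\lambda_e(w)w_e+\{1-\lambda_e(w)\}G_e(w),\qquad
\logit G_e=\log\frac{\xi_i\xi_j}{\eta_i\eta_j}+s_e-s_e'.
\end{equation}
Suppose that $(G_e)$ is a contraction for $|\cdot|_\infty$ with fixed point $\rho^\circ$. Then $|\Gamma^\circ(w)-\rho^\circ|_\infty\le r|w-\rho^\circ|_\infty$ for all $w$. Hence Condition \ref{c2} holds at some $\rho=\rho^\circ+o(1)$, and $\cB$ contains every network once $n_0$ is large.

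\subsection{Degree heterogeneity model}

Let $d_i$ be the normalized degree of node $i$, and $d$ the edge density among the nodes other than $i$ and $j$. The model has $s_e=a_0d+a_1(d_i+d_j)$ and $s_e'=b_0(1-d)+b_1(2-d_i-d_j)$, with positive coefficients. The contraction property holds if $a_0+b_0+2a_1+2b_1<4$.

\subsection{Transitivity model}

Let $U_e$ and $V_e$ be the fractions of the other nodes that are joined to both, and to exactly one, of $i$ and $j$. The model has $s_e=aU_e$ and $s_e'=bV_e$ with $a,b>0$. The contraction property holds if $a+b<2$. Section \ref{sec:ill} shows that Condition \ref{c2} holds far beyond this range.

\section{Equilibrium}\label{sec:eq}

\subsection{General approach}

Put $\sigma_e=x_e-\rho_e$ and $\sigma^F=\prod_{e\in F}\sigma_e$. We treat the phase and the chain after a short burn-in together.

\begin{definition}[Relaxed laws]
A law $\nu$ is relaxed if $\nu=\pi_\cB$, or if $\nu$ is the law of $X_t$ for a possibly random $X_0\in\cB$ and $C\log p\le t\le e^{c_1p}$. The constant $c_1>0$ depends only on the model and the basin. The constant $C$ may also depend on the integer $N$, $n$ or $K$ in the statement concerned.
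\end{definition}

The first proposition is the core of the argument.

\begin{proposition}\label{p:pred}
Let Conditions {\rm\ref{c1}} and {\rm\ref{c2}} hold, and let $N\ge1$. For every $S\subset\cE$ and $e\notin S$, there is a polynomial
\[
u_{e,S}=\sum_{F\subset S:\,v(F)\le C}b_F\sigma^F,\qquad |b_F|\le Cp^{-|V(F)\setminus e|},\quad |b_\emptyset|\le Cp^{-1/3},
\]
such that $\E_\nu|\nu(X_e=1\mid X_S)-\rho_e-u_{e,S}(X)|\le Cp^{-N}$ for every relaxed law $\nu$. The constants do not depend on $S$.
\end{proposition}

Applied to bounded sets $S$, it gives the size of all correlations.

\begin{proposition}\label{p:cum}
Let Conditions {\rm\ref{c1}} and {\rm\ref{c2}} hold, and let $n\ge2$. Under every relaxed law, $|\E\sigma_e|\le Cp^{-1}$, and the joint cumulant of any $n$ edge variables, not necessarily distinct, satisfies
\[
|\kappa(X_{e_1},\ldots,X_{e_n})|\le Cp^{2-v(\{e_1,\ldots,e_n\})}.
\]
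\end{proposition}

Sections \ref{s:pred} and \ref{s:cum} prove these propositions.

\subsection{Approximation by a static ERGM}

\begin{theorem}\label{t:main}
Let Conditions {\rm\ref{c1}} and {\rm\ref{c2}} hold, and let $K\ge1$ be an integer. There is a polynomial
\[
H(x)=\sum_{F:\,v(F)\le18(K+1)^2}\theta_F\sigma^F,\qquad|\theta_F|\le Cp^{2-v(F)},
\]
such that the ERGM $\mu(x)=e^{H(x)}/Z_H$ satisfies
\[
\KL(\nu\,\|\,\mu)\le Cp^{-2K},\qquad \dtv(\nu,\mu)\le Cp^{-K},\qquad|\log Z_H|\le Cp^{-2K}
\]
for every relaxed law $\nu$. If the model is exchangeable, $\theta_F$ depends only on the isomorphism type of $F$.
\end{theorem}

\begin{remark}
{\rm(i)} Every positive law on networks is an ERGM if interactions among all $p$ nodes are allowed. The content of Theorem {\rm\ref{t:main}} is that the order depends neither on $p$ nor on the model. In the exchangeable case, $H$ is a combination of finitely many subgraph counts with the scaling of Chatterjee and Diaconis {\rm(2013)}.

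{\rm(ii)} The ERGM is not conditioned on $\cB$. Its higher-order terms exclude all other phases.

{\rm(iii)} The same proof applies to the marginal law of any set of dyads, and so covers partly observed snapshots.

{\rm(iv)} The theorem does not cover sparse networks. When there are several phases, it describes each one but not their weights $\pi(\cB)$.
\end{remark}

The first corollary supplies ergodicity for diverging $p$.

\begin{corollary}\label{co:mix}
Let Conditions {\rm\ref{c1}} and {\rm\ref{c2}} hold, and let $K\ge1$.

{\rm(i)} If $X_0\in\cB$, $n\le e^{c_1p}$ and $|g|\le1$, then
\[
\E\Big\{\frac1n\sum_{t=1}^ng(X_t)-\E_{\pi_\cB}g\Big\}^2\le C\Big(\frac{\log p}{n}+p^{-K}\Big).
\]

{\rm(ii)} If $\cB$ contains every network, the mixing time is $O(\log p)$.

{\rm(iii)} If Condition {\rm\ref{c2}} holds at two distinct fixed points, the mixing time is at least $e^{cp}$.
\end{corollary}

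The second shows that the likelihood of a typical snapshot needs only small subgraphs.

\begin{corollary}\label{co:four}
Let Conditions {\rm\ref{c1}} and {\rm\ref{c2}} hold. There is a polynomial $H_4=\sum_{v(F)\le4}\tilde\theta_F\sigma^F$, with $|\tilde\theta_F|\le Cp^{2-v(F)}$, such that
\[
\E_{\pi_\cB}|\log\pi_\cB(X)-H_4(X)|\le Cp^{-1/2}.
\]
If the model is exchangeable, $H_4$ is an affine function of ten subgraph counts.
\end{corollary}

Section \ref{s:main} proves Theorem \ref{t:main} and both corollaries.

\subsection{Coefficients for exchangeable models}

Let the model be exchangeable, write $\rho$ for the common value of $\rho_e$, and put
\[
\omega=\rho(1-\rho),\qquad\lambda=A_{12,12},\qquad\lambda_1=\lambda+pA_{12,13}.
\]
Here $\lambda$ measures the persistence of an edge and $\lambda_1$ that of a degree. Let $\vee=\{12,13\}$ and $\triangle=\{12,13,23\}$. For $F\in\{\vee,\triangle\}$, let $c_F=p\,\E\sigma^F(X_1)$, where $X_0$ is an Erd\H{o}s--R\'enyi graph with density $\rho$. Thus $c_F$ is the correlation that one step creates from independent edges. Define
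\[
m_\vee=\frac{c_\vee}{1-\lambda_1^2},\qquad m_\triangle=\frac{c_\triangle}{1-\lambda^3}.
\]

\begin{theorem}\label{t:coef}
Let Conditions {\rm\ref{c1}} and {\rm\ref{c2}} hold for an exchangeable model, and take $K\ge2$ in Theorem {\rm\ref{t:main}}. The following identities hold up to $O(p^{-1})$.

{\rm(i)} We have $p\,\E_{\pi_\cB}\sigma^F=m_F$ for $F\in\{\vee,\triangle\}$, and
\[
\theta_{\{12\}}=\logit\rho,\qquad p\theta_\vee=\frac{m_\vee}{\omega(\omega+m_\vee)},\qquad p\theta_\triangle=\frac{m_\triangle}{\omega^3}.
\]

{\rm(ii)} For an AR network, with $\tau=p\,\partial_{13}\partial_{23}\Gamma_{12}(\rho)$,
\[
p\theta_\vee=\frac{\lambda_1^2-\lambda^2}{\omega(1-\lambda^2)},\qquad p\theta_\triangle=\frac{3\lambda^2\tau}{\omega(1-\lambda^3)}.
\]
\end{theorem}

Section \ref{s:coef} proves Theorem \ref{t:coef}.

\begin{remark}
The number $\tau$ is the strength of triadic closure. It enters the equilibrium multiplied by $\lambda^2$, because the two edges that prompt a closure must both survive the step. If $\lambda=0$, even strong triadic closure leaves no triangle effect at leading order.
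\end{remark}

\subsection{Inference from one snapshot}

Suppose that we observe $X\sim\pi_\cB$. Let $\hat\rho$ be its edge density. For $F\in\{\vee,\triangle\}$, let $\hat m_F$ be $p$ times the average of $\prod_{e\in F'}(X_e-\hat\rho)$ over all copies $F'$ of $F$ in $\cE$.

\begin{theorem}\label{t:snap}
Let Conditions {\rm\ref{c1}} and {\rm\ref{c2}} hold for an exchangeable model.

{\rm(i)} We have $\hat\rho-\rho=O_{\rm p}(p^{-1})$ and $\hat m_F-m_F=O_{\rm p}(p^{-1/2})$ for $F\in\{\vee,\triangle\}$.

{\rm(ii)} For a second such model, marked by primes, put
\[
d_p=p|\rho-\rho'|+p^{1/2}|m_\vee-m_\vee'|+p^{1/2}|m_\triangle-m_\triangle'|.
\]
The two phases are mutually contiguous if $d_p$ is bounded. Their total variation distance tends to one if $d_p\to\infty$.
\end{theorem}

Section \ref{s:snap} proves Theorem \ref{t:snap}.

\begin{remark}
By part {\rm(ii)}, the rates in part {\rm(i)} are optimal, and no consistent test separates two dynamics with the same $(\rho,m_\vee,m_\triangle)$. This limits every method that fits an exchangeable dense model to a single cross-section, however many target statistics it uses. For the static two-star model, estimation at rate $p^{-1/2}$ is due to Mukherjee and Xu {\rm(2023)}. Ding and Fang {\rm(2024)} suggested that a static ERGM cannot be reliably distinguished from its approximation by two-stars and triangles.
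\end{remark}

\section{Illustration: the transitivity model}\label{sec:ill}

Take $\xi_i=\xi$ and $\eta_i=\eta$ for all $i$, and let $p\to\infty$. By \eqref{eq:plug}, the constant fixed points solve
\begin{equation}\label{eq:fp}
\logit\rho=2\log(\xi/\eta)+a\rho^2-2b\rho(1-\rho).
\end{equation}
Put $\chi=\omega\{a\rho-b(1-2\rho)\}$. Differentiating \eqref{eq:plug} gives the limiting eigenvalues $\lambda$, $\lambda_1=\lambda+(1-\lambda)\chi$ and $\lambda_2=\lambda+2(1-\lambda)\chi$ of $A$. It also gives $\tau\to(1-\lambda)\omega(a+2b)$. Every root of \eqref{eq:fp} with $|\lambda_2|<1$ therefore carries a phase, in which
\[
p\theta_\vee\to\frac{\chi\{2\lambda+(1-\lambda)\chi\}}{\omega(1+\lambda)},\qquad
p\theta_\triangle\to\frac{3\lambda^2}{1+\lambda+\lambda^2}\,(a+2b).
\]
Reading $\log(\alpha_e/\beta_e)$ as the change statistic of an ERGM would give the triangle coefficient $a+2b$. This is correct only in the limit $\lambda\to1$ of slow dynamics.

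Chang et al.\ (2024) simulate the setting $(\xi,\eta,a,b)=(0.8,0.9,10,10)$. Here \eqref{eq:fp} has the root $\rho\approx0.111$, with $(\lambda,\lambda_1,\lambda_2)\approx(0.30,-0.16,-0.63)$. Condition \ref{c2} holds although $\|A\|_\infty\approx1.22$. The equilibrium triangle coefficient is about $5.8$, against $a+2b=30$. There is a second stable root, with $1-\rho\approx6\times10^{-5}$ and $\lambda_2\approx0.36$. So at these parameters the mixing time is exponential in $p$. A simulated path started in the first basin settles quickly to the ERGM of that phase, and does not see the almost complete phase.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bernou, A. and Duerinckx, M. (2024). Uniform-in-time estimates on corrections to mean field for interacting Brownian particles. arXiv:2405.19306.

Bhamidi, S., Bresler, G. and Sly, A. (2011). Mixing time of exponential random graphs. {\it Ann. Appl. Probab.} {\bf21}, 2146--2170.

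Bresler, G., Nagaraj, D. and Nichani, E. (2024). Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs. {\it Ann. Appl. Probab.} {\bf34}.

Butts, C. T. (2024). Continuous time graph processes with known ERGM equilibria: contextual review, extensions, and synthesis. {\it J. Math. Sociol.} {\bf48}. arXiv:2203.06948.

Carnegie, N. B., Krivitsky, P. N., Hunter, D. R. and Goodreau, S. M. (2015). An approximation method for improving dynamic network model fitting. {\it J. Comput. Graph. Statist.} {\bf24}, 502--519.

Chang, J., Fang, Q., Kolaczyk, E. D., MacDonald, P. W. and Yao, Q. (2024). Autoregressive networks with dependent edges. arXiv:2404.15654.

Chatterjee, S. and Diaconis, P. (2013). Estimating and understanding exponential random graph models. {\it Ann. Statist.} {\bf41}, 2428--2461.

Ding, W.-Y. and Fang, X. (2024). Second-order approximation of exponential random graph models. arXiv:2401.01467.

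Dobrushin, R. L. (1968). The description of a random field by means of conditional probabilities and conditions of its regularity. {\it Theory Probab. Appl.} {\bf13}, 197--224.

Duerinckx, M. (2021). On the size of chaos via Glauber calculus in the classical mean-field dynamics. {\it Comm. Math. Phys.} {\bf382}. arXiv:1912.01366.

Fellows, I. E. (2018). A new generative statistical model for graphs: the latent order logistic (LOLOG) model. arXiv:1804.04583.

Garbe, F., Hladk\'y, J., \v{S}ileikis, M. and Skerman, F. (2024). From flip processes to dynamical systems on graphons. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf60}.

Guionnet, A. (2019). {\it Asymptotics of Random Matrices and Related Models: The Uses of Dyson--Schwinger Equations}. American Mathematical Society.

Hanneke, S., Fu, W. and Xing, E. P. (2010). Discrete temporal models of social networks. {\it Electron. J. Stat.} {\bf4}, 585--605.

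Hess-Childs, E. and Rowan, K. (2023). Higher-order propagation of chaos in $L^2$ for interacting diffusions. arXiv:2310.09654.

Janson, S. and Nowicki, K. (1991). The asymptotic distributions of generalized $U$-statistics with applications to random graphs. {\it Probab. Theory Related Fields} {\bf90}, 341--375.

Jiang, B., Li, J. and Yao, Q. (2023). Autoregressive networks. {\it J. Mach. Learn. Res.} {\bf24}.

Klumb, C., Morris, M., Goodreau, S. M. and Jenness, S. M. (2022). Approximations for STERGMs based on cross-sectional data. arXiv:2112.03239.

Krivitsky, P. N. (2012). Modeling of dynamic networks based on egocentric data with durational information. Technical Report 12-01, Pennsylvania State University. arXiv:2203.06866.

Krivitsky, P. N. and Handcock, M. S. (2014). A separable model for dynamic networks. {\it J. R. Stat. Soc. B} {\bf76}, 29--46.

Mukherjee, S. and Xu, Y. (2023). Statistics of the two star ERGM. {\it Bernoulli} {\bf29}.

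Sambale, H. and Sinulis, A. (2020). Logarithmic Sobolev inequalities for finite spin systems and applications. {\it Bernoulli} {\bf26}.

Winstein, V. (2026). Wasserstein distances between ERGMs and Erd\H{o}s--R\'enyi models. arXiv:2601.14170.

}

\newpage
\begin{center}{\large\bf Supplementary material}\end{center}
\appendix
\numberwithin{equation}{section}

\section{Technical proofs}

Conditions \ref{c1} and \ref{c2} are assumed throughout. The lemmas are stated where they are needed and proved in Section \ref{s:aux}.

\subsection{Preliminaries}

For bounded node sets $U,U',R$,
\begin{equation}\label{eq:sum}
\sum_{g\in\cE}p^{-|U\setminus g|-|(U'\cup g)\setminus R|}\le Cp^{-|(U\cup U')\setminus R|}.
\end{equation}
Indeed, $O(p^k)$ dyads $g$ have $k$ nodes outside $U\cup U'\cup R$, and each contributes at most $p^{-k-|(U\cup U')\setminus R|}$. For a matrix indexed by a set of dyads, put $|M|_*=\max_{e,f}p^{|e\setminus f|}|M_{ef}|$. By \eqref{eq:sum}, $|MM'|_*\le C|M|_*|M'|_*$.

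\begin{lemma}\label{l:mat}
Let $|M|_*\le C$. {\rm(i)} If $\|M^n\|_\infty\le Cr^n$ for all $n$, then $|M^n|_*\le Cr^n$ for all $n$, with new constants. {\rm(ii)} If $M$ is symmetric and $M\succeq cI$, then $|M^{-1}|_*\le C$.
\end{lemma}

A \emph{field at $e$} is an $e$-regular function of $(x,y)$ that does not depend on $(x_e,y_e)$.

\begin{lemma}\label{l:one}
Let $Y\sim P(x,\cdot)$. {\rm(i)} If $\phi$ is $R$-regular, then $\E\{\phi(x,Y)\mid Y_S=y_S\}$ is $R$-regular, uniformly in $S\subset\cE$. {\rm(ii)} If $\phi$ is a field, then $\E\exp[cp\{\phi(x,Y)-\E\phi(x,Y)\}^2]\le C$.
\end{lemma}

In particular, $\Gamma_e$ is $e$-regular. So is $\partial_{x_e}\log Z$, which equals $\log\E\exp\{\partial_{x_e}\cH(x,Y)\}$ evaluated at $x_e=0$.

Let $q_e(a;x)$ be $\Gamma_e(x)$ with $x_e$ set to $a\in\{0,1\}$. Let $Q^w$ be the law of a pair $(x,y)$ with independent dyads, in which $x_e$ has mean $w_e$ and $y_e$ has conditional mean $q_e(x_e;w)$. Write $\E^w$ for its expectation. If $X_0\sim\Ber(w)$, then each pair $(X_{0,e},X_{1,e})$ has law $Q^w_e$.

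\begin{lemma}\label{l:conf}
{\rm(i)} Let $X_0\sim\Ber(w)$ and $w_t=\Gamma^t(w)$. There is a constant $C_0$, depending only on the model, such that for every field $\phi$, $t\ge1$ and $\eta>0$,
\[
\PP\{|\phi(X_{t-1},X_t)-\E^{w_{t-1}}\phi|>CC_0^t\eta\}\le Ctp^2e^{-cp\eta^2}.
\]
{\rm(ii)} The basin is not empty. There are constants $t_0,c_1>0$ such that $X_0\in\cB$ implies $\PP(X_t\notin\cB)\le e^{-c_1p}$ for $t_0\le t\le2e^{c_1p}$.

\noindent{\rm(iii)} There is a constant $\delta\in(0,1/3]$ with the following property. If $X_0\in\cB$, $\log p\le t\le2e^{c_1p}$ and $\phi$ is a field, then $|\phi(X_{t-1},X_t)-\E^\rho\phi|\le p^{-\delta}$ with probability at least $1-\exp(-p^{1/3})$.
\end{lemma}

Since $\pi_\cB\le\pi/\pi(\cB)$, we have $\pi_\cB P^t\le\pi/\pi(\cB)$, and the right side equals $\pi_\cB$ on $\cB$. Lemma \ref{l:conf}(ii) therefore gives
\begin{equation}\label{eq:near}
\dtv(\pi_\cB P^t,\pi_\cB)=\pi_\cB P^t(\cB^{\rm c})\le e^{-c_1p},\qquad t_0\le t\le2e^{c_1p}.
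\end{equation}
A change of $\epsilon$ in total variation changes conditional probabilities by $O(\epsilon)$ in $L^1$. It thus suffices to prove Propositions \ref{p:pred} and \ref{p:cum} for the law of $X_t$.

\subsection{Proof of Proposition \ref{p:pred}}\label{s:pred}

Put $T=\lceil C_*\log p\rceil$, where $C_*\ge1$ will be chosen last. Take $4T\le t\le2e^{c_1p}$, and relabel time so that $t$ becomes $0$. No constant below depends on $T$, $S$, $t$ or the initial state. The choice of $C_*$ affects only how large $p$ must be. Call a random variable \emph{negligible} if its $L^1$ norm is $O(p^{-N}+r^T)$.

\medskip\noindent{\it Step 1: paths.}
Let $z_f=(X_{s,f})_{-T\le s\le0}$ be the path of dyad $f$, and write $\sigma_s=X_{s,f}-\rho_f$ when the dyad is clear. Let $Q_f$ be the law of the stationary two-state chain whose consecutive pairs have law $Q_f^\rho$. Its transition probabilities lie in $[c_0,1-c_0]$, so it mixes geometrically. We extend $\E^\rho$ to denote expectation under $\prod_fQ_f$.

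Let $\E^\rho_F$ integrate out the paths in $F$, and put $\Delta_F=\prod_{f\in F}(I-\E^\rho_f)$. A function is \emph{centred in $z_f$} if $\E_f^\rho$ annihilates it. The Hoeffding component of $\phi$ at $F$ is $\Delta_F\E^\rho_{\cE\setminus F}\phi$. Put
\[
W(x,y)=\log P(x,y)-\sum_f\log Q^\rho_f(y_f\mid x_f),\qquad W_s=W(X_{s-1},X_s),\qquad\Lambda_{s,f}=\Delta_fW_s,
\]
and let $W_{s,F}$ be the Hoeffding components of $W_s$. Sums over $s$ run over $-T<s\le0$ unless stated otherwise. Given $X_{-T}$, the paths have density $\exp(\sum_sW_s)$ with respect to $\prod_fQ_f(\cdot\mid X_{-T,f})$. Condition \ref{c1} and Lemma \ref{l:one} give
\begin{equation}\label{eq:W}
|\Delta_FW_s|+|W_{s,F}|\le Cp^{2-v(F)}
\end{equation}
for non-empty $F$ of bounded size. They also show that $\Lambda_{s,f}$ is a field at $f$ once its argument at $f$ is fixed.

A function of paths has \emph{short memory} if it is bounded and, for every $u\ge0$, changes by at most $Cr^u$ when values before time $-u$ are changed. Let $o_f=X_{0,f}$ if $f\in S$, and $o_f=0$ otherwise. A centred function $h$ of $z_f$ is \emph{observed} if it is a function of $o_f$, and \emph{hidden} if $\E^\rho(h\mid o_f)=0$. An observed function is a multiple of $\sigma_0$, and is zero if $f\notin S$.

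Let $\mathbb H$ be the space of families $h=(h_f)_{f\in\cE}$ of centred functions of one path, with $\|h\|^2=\sum_f\E^\rho h_f^2$. An operator $\cK$ on $\mathbb H$ is \emph{admissible} if
\[
(\cK h)_g(\zeta)=\sum_f\sum_{s,s'}\E^\rho\{\cK^{ss'}_{gf}(\zeta,z_f)h_f(z_f)\},\qquad|\cK^{ss'}_{gf}|\le Cr^{|s-s'|}p^{-|g\setminus f|}.
\]
Here $\cK^{ss'}_{gf}$ is centred in both arguments, and depends only on times $s-1,s$ of the first and $s'-1,s'$ of the second. By \eqref{eq:sum} and geometric mixing, admissible operators are closed under sums, products and adjoints. By \eqref{eq:W}, the operator
\[
(Jh)_g(\zeta)=\sum_{f\ne g}\sum_s\E^\rho\{W_{s,\{g,f\}}(\zeta,z_f)h_f(z_f)\}
\]
is admissible. The next lemma inverts $I-J$ on hidden functions.

\begin{lemma}\label{l:inv}
{\rm(i)} We have $|W_{s,\{f\}}|\le Cp^{-1/3}$. {\rm(ii)} There are admissible operators $\cR-I$ and $\cS$ such that, for every $h\in\mathbb H$, all components of $\cR h$ are hidden, all components of $\cS h$ are observed, and
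\[
\sum_g\max\big|\{h-(I-J)\cR h-\cS h\}_g\big|\le p^{-N}\sum_f\max|h_f|.
\]
\end{lemma}

The mean of $\Lambda_{s,f}$ over the other dyads under $\E^\rho$ is $W_{s,\{f\}}$. By Lemmas \ref{l:conf}(iii) and \ref{l:inv}(i), the event
\[
\Omega=\Big\{\max_{z_f}|\Lambda_{s,f}|\le Cp^{-\delta}\text{ for all }f\text{ and }-2T<s\le0\Big\}
\]
fails with probability smaller than any power of $p$.

\begin{lemma}\label{l:high}
Let $R$ be a bounded node set.

{\rm(i)} Let $\chi_F$ be functions of the paths, indexed by sets $F$ of bounded size with $|V(F)\setminus R|\ge j$. Suppose that $\chi_F$ is centred in $z_f$ for each $f\in F$, that $p^{|V(F)\setminus R|}\chi_F$ has short memory, and that $|\Delta_G\chi_F|\le Cp^{-|V(F\cup G)\setminus R|}$ for $G$ of bounded size. Then $\E(\sum_F\chi_F)^2\le C(p^{-\delta j/4}+r^T)$.

{\rm(ii)} There is a constant $M$ such that, for $-T<s\le0$, an $R$-regular function of $(X_{s-1},X_s)$ differs from the sum of its Hoeffding components with $|F|<M$ by $O(p^{-N-1}+r^T)$ in $L^2$.
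\end{lemma}

\noindent{\it Step 2: forms.}
A \emph{form of depth} $a\in\{0,1,\ldots\}$ is a sum
\[
p^{-a/3-m}\sum_\iota\phi_\iota .
\]
Here $m$ is bounded, $\iota$ runs over lists of $m$ distinct nodes outside $e$, and $\phi_\iota$ is a short-memory function of the paths of dyads within $e\cup\iota$. The form is \emph{elementary} if there is a graph on the $m+2$ positions of $e\cup\iota$, whose edges we call \emph{legs}, with two properties. First, $\phi_\iota$ depends only on the paths at the legs. Second, as a function of any one leg, $\phi_\iota$ is either hidden for all $\iota$ or observed for all $\iota$. The \emph{size} of an elementary form is the number of positions that lie on a leg.

Splitting each argument into its mean, observed and hidden parts writes any form as a finite sum of elementary forms of the same depth. We say that an elementary form is \emph{higher} than another if it has greater depth, or the same depth and greater size.

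Mark one leg of an elementary form of size $v$. Let $\Phi_f(\zeta)$ be the part of the sum in which the marked leg is at $f$, with $\zeta$ substituted for the path at that leg. For fixed values of the other paths, $\Phi$ belongs to $\mathbb H$ and $\sum_f\max|\Phi_f|\le C$. The form itself is $[\Phi]=\sum_f\Phi_f(z_f)$.

An admissible operator $\cK$ moves the marked leg from $f$ to $g$. This adds $|g\setminus f|$ nodes to the sum, each with a factor $p^{-1}$. It also preserves short memory. Indeed, a centred function of times $s'-1,s'$ has covariance $O(r^{|s'|})$ with a short-memory function. So the $(s,s')$ summand is $O(r^{\max(|s|,|s'|)})$, and if $|s|<u$ it changes by $O(r^u)$ when values before time $-u$ change.

We split $\cK\Phi$ into two parts. In the \emph{principal part}, the added nodes are outside $e\cup\iota$. The other legs and the depth are then unchanged, and the size is at least $v$. In the \emph{collision part}, an added node lies in $e\cup\iota$, which leaves a spare factor $p^{-1}$. Hence $[\,\cdot\,]$ of the collision part, and of its image under any further admissible operator, is a finite sum of forms of greater depth.

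\begin{lemma}\label{l:step}
If $\Psi$ is an elementary form with a marked hidden leg, then
\[
\E([\Psi]-[J\Psi]\mid X_{0,S})=\E(\psi\mid X_{0,S})+\text{a negligible term},
\]
where $\psi$ is a finite sum of elementary forms that are higher than $\Psi$.
\end{lemma}

\noindent{\it Step 3: the recursion.}
Take an elementary form with a hidden leg, and mark that leg. Lemma \ref{l:inv} gives
\[
[\Phi]=[(I-J)\cR\Phi]+[\cS\Phi]+O(p^{-N}).
\]
The principal part of $\cR\Phi$, including the identity term, is a sum of elementary forms with a hidden marked leg, so Lemma \ref{l:step} applies to it. The principal part of $\cS\Phi$ has one hidden leg fewer than $\Phi$. Thus, inside $\E(\cdot\mid X_{0,S})$ and up to a negligible term, $[\Phi]$ can be replaced by finitely many elementary forms. Each of them either is higher than $\Phi$, or has the same depth and size and fewer hidden legs.

Start from $X_{0,e}-\rho_e$, which has depth 0, size 2 and one hidden leg. Repeat the replacement, stopping at a form in any of three cases.
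\begin{itemize}
\item Its depth is at least $3N$. It is then $O(p^{-N})$.
\item Its size is at least $2+8N/\delta$. It is then negligible by Lemma \ref{l:high}(i), with $R=e$ and with $\chi_F$ collecting the terms whose legs occupy $F$.
\item It has no hidden leg. It is then a polynomial $\sum_{F\subset S}b_F\sigma^F$ in $X_{0,S}$, with $|b_F|\le Cp^{-a/3-|V(F)\setminus e|}$.
\end{itemize}
Along any branch, the triple (depth, size, minus the number of hidden legs) increases lexicographically, so every branch is finite. The branching is finite, so the whole tree is finite. If terms that happen to vanish are kept, the tree does not depend on $p$, $T$ or $S$. Now choose $C_*$ so that $r^T\le p^{-N}$ for the finitely many constants $r$ that occur.

Let $u_{e,S}$ be the sum of the polynomials from the third case. It is built from $Q$, $W$, $S$ and $T$ only, so it does not depend on $t$ or the initial state. At depth 0 the size never falls below 2, so constant terms have depth at least 1. This gives the bound on $b_\emptyset$. \done

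\subsection{Proof of Proposition \ref{p:cum}}\label{s:cum}

Order the distinct dyads of $F=\{e_1,\ldots,e_n\}$. Apply Proposition \ref{p:pred} with $N=2n$ to each of them, given the earlier ones. Every configuration on $F$ has probability at least $c_0^n$, so the errors are uniformly $O(p^{-N})$ and can be absorbed into the coefficients. The density of $X_F$ with respect to $\Ber(\rho)$ is therefore exactly
\[
\prod_{f\in F}\Big(1+\sum_{G\subset F:\,\max G=f}a_G\sigma^G\Big),\qquad|a_G|\le Cp^{2-v(G)}.
\]
This is a probability density for all small values of the $a_G$, and the cumulant is a polynomial in them with bounded coefficients.

Regard the sets $G$ with $a_G\ne0$ as a hypergraph on $F$. If it is disconnected, the density factorizes and the cumulant vanishes. Hence each monomial of the cumulant uses sets that connect all of $F$. These can be listed so that each shares a dyad, and so two nodes, with an earlier one. Then $\sum_G\{v(G)-2\}\ge v(F)-2$, which proves the cumulant bound.

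Let $d=\E X_t-\rho$. Proposition \ref{p:pred} with $S=\emptyset$, applied at times $t$ and $t+1$, gives $|d|_\infty\le Cp^{-1/3}$ and $\E\Gamma(X_t)-\rho=d+O(p^{-1})$. The Hoeffding components of $\Gamma_e$ are $\partial_F\Gamma_e(\rho)\sigma^F$, and the cumulant bound gives $\E\sigma^F=\prod_{f\in F}d_f+O(p^{-1})$. Truncating by Lemma \ref{l:high}(ii), we obtain $d=Ad+O(|d|_\infty^2+p^{-1})$. Since $\|(I-A)^{-1}\|_\infty\le C$, it follows that $|d|_\infty\le Cp^{-1}$. \done

\medskip
We record three consequences for sets and polynomials of bounded degree. First, the moment--cumulant formula gives
\begin{equation}\label{eq:mom}
|\E\sigma^F|\le Cp^{-\lceil v(F)/3\rceil},
\end{equation}
because a block with $v$ nodes contributes $O(p^{-\max(1,v-2)})$.

Second, let $\phi=\sum b_F\sigma^F$ with $|b_F|\le Cp^{-|V(F)\setminus e|}$ and $|V(F)\setminus e|\ge j$ in every term. Then
\begin{equation}\label{eq:root}
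\E\phi^{2n}\le Cp^{-2nj/3}.
\end{equation}
To see this, consider products of $2n$ terms with $k\ge2nj$ nodes outside $e$, counted with multiplicity. Suppose that $k_1$ nodes occur in one term only and $k_2$ occur in several, so that $k\ge k_1+2k_2$. Dyads at the $k_1$ nodes occur exactly once. By \eqref{eq:mom}, such products contribute $O(p^{k_1+k_2-k-k_1/3})=O(p^{-k/3})$ in total.

Third,
\begin{equation}\label{eq:var}
\mathrm{Var}(\phi)\le C\sum_{G\ne\emptyset}(\E\partial_G\phi)^2.
\end{equation}
Sambale and Sinulis (2020) give related bounds for static ERGMs. To prove \eqref{eq:var}, let $\mathcal A_G$ be the mixed derivative in $(u_g)_{g\in G}$ of $\exp(u\cdot X)/\E\exp(u\cdot X)$ at $u=0$. These Appell polynomials satisfy $\E\partial_F\mathcal A_G=1$ if $F=G$ and $0$ otherwise. Hence $\phi=\sum_G(\E\partial_G\phi)\mathcal A_G$. By the generating function, $\E\mathcal A_F\mathcal A_G$ is a sum of products of cumulants, over those partitions of the disjoint union of $F$ and $G$ in which every block meets both. Each block contains two nodes of $F$, so $|\E\mathcal A_F\mathcal A_G|\le Cp^{-|V(G)\setminus V(F)|}$. This symmetric matrix has bounded row sums, which proves \eqref{eq:var}.

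\subsection{Proofs of Theorem \ref{t:main} and its corollaries}\label{s:main}

Put $j=3K+3$ and order the dyads. Let $\nu_e$ be the conditional probability under $\nu$ of $X_e=1$ given the earlier dyads. Take the corresponding polynomial from Proposition \ref{p:pred} with $N=2j/3$. Delete its terms with $|V(F)\setminus e|\ge j$, and call the result $u_e$. Then $|u_e|\le C$, and \eqref{eq:root} gives
\begin{equation}\label{eq:ue}
\E_\nu(\nu_e-\rho_e-u_e)^2+\E_\nu u_e^{2j}\le Cp^{-2j/3}.
\end{equation}

Let $g_e(1,u)$ and $g_e(0,u)$ be the Taylor polynomials of degree $2j-1$ at $u=0$ of $\log(\rho_e+u)$ and $\log(1-\rho_e-u)$. The smooth function $\log\sum_a\exp\{g_e(a,u)\}$ vanishes to order $2j$ at zero. On the range of $u_e$, it is therefore at most $C_1u^{2j}$ for some constant $C_1$. Define
\[
H(x)=\sum_e\big[g_e\{x_e,u_e(x)\}-C_1u_e(x)^{2j}\big].
\]
Each $u_e$ depends only on earlier dyads. Summing out the dyads in reverse order thus gives $Z_H\le1$.

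By the chain rule, $\E_\nu(\log\nu-H)$ is a sum over dyads. Condition the $e$th term on the earlier dyads. If $|u_e|\le c_0/2$, the result is the divergence between Bernoulli laws with means $\nu_e$ and $\rho_e+u_e$, plus $O(u_e^{2j})$. That divergence is at most $C(\nu_e-\rho_e-u_e)^2$. If $|u_e|>c_0/2$, the term is bounded, and hence is $O(u_e^{2j})$. By \eqref{eq:ue},
\begin{equation}\label{eq:kl}
\KL(\nu\,\|\,\mu)-\log Z_H=\E_\nu(\log\nu-H)\le Cp^{2-2j/3}=Cp^{-2K}.
\end{equation}
Both $\KL(\nu\,\|\,\mu)$ and $-\log Z_H$ are non-negative, so each obeys this bound. Pinsker's inequality gives the bound in total variation.

The $e$th summand of $H$ is $e$-regular, and its monomials involve at most $2+2j(j-1)\le18(K+1)^2$ nodes. Hence $|\theta_F|\le C\sum_ep^{-|V(F)\setminus e|}\le Cp^{2-v(F)}$.

In the exchangeable case, average $H$ over all relabellings. The class of relaxed laws is invariant, so \eqref{eq:kl} is preserved. So is $Z_H\le1$, by convexity. This proves Theorem \ref{t:main}. \done

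\medskip\noindent{\it Proof of Corollary \ref{co:mix}.} By Theorem \ref{t:main}, any two relaxed laws are within $Cp^{-K}$ in total variation. This gives (ii). For (i), expand the square and take $t_0\le t\le t'-C\log p$. Conditioning on $X_t$ and using Lemma \ref{l:conf}(ii) bounds the $(t,t')$ term by $Cp^{-K}$. Apart from these pairs and their mirror images, there are $O(n\log p)$ terms. For (iii), the two basins are non-empty, and they are disjoint because their orbits under $\Gamma$ have different limits. By Lemma \ref{l:conf}(ii), chains started in them are at distance $1-o(1)$ at time $\lfloor e^{cp}\rfloor$. \done

\medskip\noindent{\it Proof of Corollary \ref{co:four}.} Take $K=1$ and $\nu=\pi_\cB$. Since $\E_\nu|\log(\nu/\mu)|\le\KL(\nu\,\|\,\mu)+2\dtv(\nu,\mu)$, we have $\E_\nu|\log\nu-H|\le Cp^{-1}$. Let $\phi$ be the part of $H$ with $v(F)\ge5$. By \eqref{eq:mom}, $\E\partial_G\phi=O(p^{1-v(G)})$ if $v(G)\le4$, and it is $O(p^{2-v(G)})$ in general. Define $H_4$ by replacing $\phi$ with $\E\phi+\sum_e(\E\partial_e\phi)(x_e-\E X_e)$. Then \eqref{eq:var} gives
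\[
\E(H-H_4)^2\le C\sum_{|G|\ge2}(\E\partial_G\phi)^2\le Cp^{-1}.
\]
The construction respects symmetry, and there are ten graphs on two to four nodes with no isolated node. \done

\subsection{Proof of Theorem \ref{t:coef}}\label{s:coef}

Write $\E$ for expectation under $\pi_\cB$, which is exchangeable, and put $R=\{1,2,3\}$. By Lemma \ref{l:high}(ii) and \eqref{eq:near}, a regular function can be truncated to bounded degree with $L^2$ error $O(p^{-2})$. The same holds under $\E^\rho$, since the terms $\chi_F$ in the proof of that lemma are then orthogonal. By \eqref{eq:mom}, $\E\phi-\E^\rho\phi=O(p^{-1})$ for every $R$-regular $\phi$. So adding $p^{-1}$ times an $R$-regular function to $\phi$ changes $\E\phi-\E^\rho\phi$ by only $O(p^{-2})$.

Let $F\in\{\vee,\triangle\}$. For $e\in F$, let $g_e$ be $e$-regular with $g_e(\rho)=O(p^{-1})$. Put $l_e=\partial_eg_e(\rho)$, and suppose that $\partial_fg_e(\rho)=a_e/p$ for all $f$ adjacent to $e$. We claim that
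\begin{equation}\label{eq:rule}
\E\prod_{e\in F}g_e-\E^\rho\prod_{e\in F}g_e=\gamma_F\,\E\sigma^F+O(p^{-2}),
\end{equation}
where $\gamma_\vee=(l_{12}+a_{12})(l_{13}+a_{13})$ and $\gamma_\triangle=l_{12}l_{13}l_{23}$.

To prove this, truncate each $g_e$ and choose one monomial $\sigma^{G_e}$ from each. Call the choice generic if every $G_e$ is non-empty and the sets $V(G_e)\setminus e$ are disjoint from each other and from $R$. The other choices have total weight $O(p^{-1})$, so they contribute $O(p^{-2})$ to the left side. In a generic choice the $G_e$ are disjoint, and by \eqref{eq:mom} only unions with three nodes matter. For $\vee$, these arise when $G_{12}$ and $G_{13}$ are single dyads containing node 1. For $\triangle$, they arise only when $G_e=\{e\}$ for all $e$. Summing the weights gives \eqref{eq:rule}.

\medskip\noindent{\it The moments.} Let $\phi_F(x)=\E\{\sigma^F(X_1)\mid X_0=x\}$. By Lemma \ref{l:one}(i), the probability of $Y_e=1$ given $x$ and $Y_{F\setminus\{e\}}$ is $e$-regular. A difference in $y_f$, for $f\in F\setminus\{e\}$, involves the third node of $R$. So this probability equals $\Gamma_e(x)$ plus $p^{-1}$ times an $R$-regular function. Removing the dyads one at a time shows that $\phi_F$ equals $\prod_{e\in F}(\Gamma_e-\rho)$ up to a term of the same kind.

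Now $\E\phi_F=\E\sigma^F+O(p^{-2})$ by \eqref{eq:near}, and $\E^\rho\phi_F=c_F/p$. Taking $g_e=\Gamma_e-\rho$ in \eqref{eq:rule} gives
\[
(1-\lambda_1^2)\,p\E\sigma^\vee=c_\vee+O(p^{-1}),\qquad(1-\lambda^3)\,p\E\sigma^\triangle=c_\triangle+O(p^{-1}).
\]
Both $\lambda$ and $\lambda_1$ are within $O(p^{-1})$ of eigenvalues of $A$, so the factors on the left are bounded away from zero.

\medskip\noindent{\it The coefficients.} Put $g_{12}=\expit(\partial_{12}H)-\rho$. Under $\mu$, this is the conditional mean of $\sigma_{12}$ given the other dyads. Hence $\E(\sigma_{12}\psi)=\E(g_{12}\psi)+O(p^{-2})$ for bounded $\psi$ not involving $x_{12}$. Taking $\psi=1$ gives $g_{12}(\rho)=O(p^{-1})$.

Write $\partial_{12}H=\theta_{\{12\}}+U$. Then $\E^\rho U=0$ and $\E^\rho U^2=O(p^{-1})$, so $\expit(\theta_{\{12\}})=\rho+O(p^{-1})$. Expand $g_{12}$ in powers of $U$ up to the fifth. The remainder has mean $O(p^{-2})$ in absolute value, by \eqref{eq:root} for the product law. Each monomial of $U$ has a node outside $\{1,2\}$. So a power $U^n$ with $n\ge2$ can produce $\sigma_{13}$ or $\sigma_{13}\sigma_{23}$ only if two factors share such a node, and the resulting coefficient is $O(p^{-2})$. Therefore
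\[
\partial_{13}g_{12}(\rho)=\omega\theta_\vee+O(p^{-2}),\qquad\partial_{13}\partial_{23}g_{12}(\rho)=\omega\theta_\triangle+O(p^{-2}).
\]
Apply \eqref{eq:rule} with $l_{12}=0$, $g_{13}=\sigma_{13}$ and $g_{23}=\sigma_{23}$. This gives
\[
m_\vee=\omega\,p\theta_\vee\,(\omega+m_\vee)+O(p^{-1}),\qquad m_\triangle=\omega^3p\theta_\triangle+O(p^{-1}).
\]
Since $p\theta_\vee$ is bounded, the first identity also forces $|\omega+m_\vee|\ge c$. Part (i) follows.

\medskip\noindent{\it AR networks.} Here $c_F=p\,\E^\rho\prod_{e\in F}(\Gamma_e-\rho)$. A choice of monomials $(G_e)$ contributes only if no dyad occurs exactly once. A node of $R\setminus e$ in $G_e$ costs a factor $p^{-1}$. A node outside $R$ that occurs in $n\ge2$ of the sets costs $p^{1-n}$ after summation.

For $\vee$, the choices of total cost $p^{-1}$ are those in which $G_{12}=G_{13}$ is one dyad at node 1. For $\triangle$, they are $G_{12}=\{13,23\}$, $G_{13}=\{13\}$, $G_{23}=\{23\}$ and the two symmetric choices. Up to $O(p^{-1})$, we obtain $c_\vee=\omega(\lambda_1^2-\lambda^2)$ and $c_\triangle=3\omega^2\lambda^2\tau$. Substituting in part (i) gives part (ii). \done

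\subsection{Proof of Theorem \ref{t:snap}}\label{s:snap}

(i) Let $\bar\sigma_F$ be the average of $\sigma^{F'}$ over the copies of $F$. Proposition \ref{p:cum} gives $\hat\rho-\rho=O_{\rm p}(p^{-1})$. For $F\in\{\vee,\triangle\}$, \eqref{eq:mom} gives $\E\partial_G\bar\sigma_F=O(p^{-3})$ for each non-empty $G$, and only $O(p^3)$ sets $G$ contribute. By \eqref{eq:var} and Theorem \ref{t:coef}, $p\bar\sigma_F=m_F+O_{\rm p}(p^{-1/2})$. Replacing $\rho$ by $\hat\rho$ changes $\bar\sigma_F$ by $O_{\rm p}(p^{-2})$, since $\hat\rho-\rho$ and $\bar\sigma_\vee$ are $O_{\rm p}(p^{-1})$.

(ii) If $d_p\to\infty$, the estimators in (i) separate the two phases. Let $d_p$ be bounded, and take $\mu,\mu'$ from Theorem \ref{t:main} with $K=2$. Expand $H'$ around $\rho$ instead of $\rho'$. As $\rho-\rho'=O(p^{-1})$, each $\theta'_F$ changes by $O(p^{1-v(F)})$. With this centring, \eqref{eq:mom} still holds for the second phase, and its three-node moments change by $O(p^{-2})$. Now
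\[
\KL(\mu\,\|\,\mu')+\KL(\mu'\,\|\,\mu)=\sum_{F\ne\emptyset}(\theta_F-\theta'_F)(\E_\mu\sigma^F-\E_{\mu'}\sigma^F).
\]
By Theorem \ref{t:coef} and \eqref{eq:mom}, both factors are $O(p^{-1})$ if $v(F)=2$ and $O(p^{-3/2})$ if $v(F)=3$. If $v(F)\ge4$, they are $O(p^{2-v(F)})$ and $O(p^{-2})$. The sum is therefore bounded. Since $\mu(E)\log\{1/\mu'(E)\}\le\KL(\mu\,\|\,\mu')+\log2$ for every event $E$, and symmetrically, $\mu$ and $\mu'$ are mutually contiguous. Each is within $o(1)$ of its phase. \done

\subsection{Proofs of auxiliary lemmas}\label{s:aux}

\subsubsection{Proof of Lemma \ref{l:mat}}

(i) Choose a bounded power $B$ of $M$ with $\|B\|_\infty\le1/4$, so that $|B|_*\le C$. Fix $f$, and put $\varpi_e=(\eta p)^{-|e\setminus f|}$ for a small constant $\eta$. In $\sum_g|B_{eg}|\varpi_g$, the terms with $|g\setminus f|\ge|e\setminus f|$ contribute at most $\varpi_e/4$. By \eqref{eq:sum}, the others contribute at most $C\eta\varpi_e\le\varpi_e/4$. Since $\varpi_f=1$, iteration gives $|(B^n)_{ef}|\le2^{-n}\varpi_e$.

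(ii) Let $Mw=b$ with $|b|_\infty\le1$. Put $s_i=p^{-1}\sum_{e\ni i}|w_e|$ and $s=p^{-2}\sum_e|w_e|$. Since $|w|_2\le Cp$, we have $s\le C$ and $\sum_is_i^2\le Cp$.

Consider the equations indexed by the dyads containing $i$, and move all other unknowns to the right side. The right side at $\{i,j\}$ is $O(1+s_j+s)$, and the principal submatrix on the left is at least $cI$. Hence $\sum_{e\ni i}w_e^2\le Cp$, and so $s_i\le C$. The single equation at $e=\{i,j\}$ now gives $|w_e|\le C(1+s_i+s_j+s)\le C$. Thus $\|M^{-1}\|_\infty\le C$, and the same holds for every principal submatrix.

Let $w$ be column $f$ of $M^{-1}$, so that $|w_f|\le C$. Applying the bound to the submatrix without $f$ gives $|w_e|\le Cp^{-1}$ for $e\ne f$. Applying it to the submatrix of dyads disjoint from $f$, and using \eqref{eq:sum}, gives $|w_e|\le Cp^{-2}$ for those dyads. \done

\subsubsection{Proof of Lemma \ref{l:one}}

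(i) Call the variables $y_e$ with $e\notin S$ free, and all other entries of $(x,y)$ frozen. For a free variable $i$, put $\gamma_i=\expit(\partial_i\cH)$. It is regular at the dyad of $i$, and $|\partial_j\gamma_i|\le D_{ij}$ for free $j$. The generator $\mathcal L=\sum_{i\text{ free}}(\gamma_i-y_i)\partial_i$ is that of the Gibbs sampler. So $\phi_u=e^{u\mathcal L}\phi$ converges to the required conditional expectation as $u\to\infty$.

Put $a_G(u)=\max|\partial_G\phi_u|$, and let $n$ be the number of free variables in $G$. We show that $a_G(u)\le Cp^{-|V(G)\setminus R|}$, with an extra factor $e^{-cu}$ if $n\ge1$. The induction is on $|G|$ and then on the number of frozen variables in $G$. The product rule gives
\[
\frac{d}{du}\partial_G\phi_u=(\mathcal L_G-n)\partial_G\phi_u+\psi_u,\qquad
|\psi_u|\le\sum_{\emptyset\ne G'\subset G}\ \sum_{i\notin G\text{ free}}\max|\partial_{G'}\gamma_i|\;a_{(G\setminus G')\cup\{i\}}(u),
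\]
where $\mathcal L_G$ is the Gibbs sampler with the variables in $G$ fixed at zero.

Suppose that $G'$ is not a single free variable. Then $(G\setminus G')\cup\{i\}$ comes earlier in the induction and contains a free variable. By \eqref{eq:sum}, these terms total at most $Ce^{-cu}p^{-|V(G)\setminus R|}$. This settles the case $n=0$, since $e^{u\mathcal L_G}$ contracts the maximum norm.

Let $n\ge1$, and fix the frozen part of $G$. The remaining terms replace one free variable $j$ by $i$, with weight at most $D_{ij}$. By Duhamel's formula, the $a_G$ are dominated by the solution of a linear system on ordered $n$-tuples of dyads, whose semigroup is $\{e^{u(D-I)}\}^{\otimes n}$. Lemma \ref{l:mat}(i) gives $|e^{u(D-I)}|_*\le Ce^{-cu}$. By \eqref{eq:sum}, applied to one coordinate at a time, the semigroup maps the profile $p^{-|V(G)\setminus R|}$ to at most $Ce^{-cu}$ times itself. This completes the induction.

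(ii) Let $\phi$ be a field at $e$. Condition on $Y_e=0$, and reveal the other dyads one at a time. By (i), the martingale increment at $f$ is at most $Cp^{-|f\setminus e|}$. The squares of these bounds sum to $O(p^{-1})$, so Azuma's inequality gives the claim under this conditional law. The law of the dyads other than $e$ has density at most $1/c_0$ with respect to their law given $Y_e=0$. The bound therefore also holds unconditionally, and the two means differ by $O(p^{-1/2})$. \done

\subsubsection{Proof of Lemma \ref{l:conf}}

(i) Generate each snapshot one dyad at a time from independent uniform variables. Thus $X_{t,e}=1$ exactly when $U_{t,e}\le\tilde q_{t,e}$, where $\tilde q_{t,e}$ is the probability of the edge given $X_{t-1}$ and the earlier dyads of $X_t$. This is a conditional expectation of the field $\expit(\partial_{y_e}\cH)$. By Lemma \ref{l:one}(ii) and Jensen's inequality,
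\begin{equation}\label{eq:seq}
|\tilde q_{t,e}-q_e(X_{t-1,e};X_{t-1})|\le\eta
\end{equation}
except with probability $Ce^{-cp\eta^2}$.

Let $\bar X_0=X_0$, and let $\bar X_{t,e}=1$ exactly when $U_{t,e}\le q_e(\bar X_{t-1,e};w_{t-1})$. Then $(\bar X_{t-1},\bar X_t)$ has law $Q^{w_{t-1}}$. Put $\eta_t=C_0^t\eta$ with $C_0\ge2$. Let $B_{t,e}$ indicate that $|U_{u,e}-q_e(a;w_{u-1})|\le\eta_u$ for some $u\le t$ and $a\in\{0,1\}$. These indicators are independent over $e$ and have mean at most $8\eta_t$.

Suppose that $|\tilde q_{u,f}-q_f(X_{u-1,f};w_{u-1})|\le\eta_u$ for all $f$ and all $u\le t$. Then the two processes agree at $f$ up to time $t$ unless $B_{t,f}=1$. For a field at $e$, this gives
\[
|\phi(X_{t-1},X_t)-\E^{w_{t-1}}\phi|\le C\sum_{f\ne e}p^{-|f\setminus e|}B_{t,f}+|\phi(\bar X_{t-1},\bar X_t)-\E^{w_{t-1}}\phi|.
\]
By McDiarmid's inequality, the right side is at most $C\eta_t$ except with probability $Ce^{-cp\eta^2}$, where $C$ does not depend on $C_0$. In particular $|q_e(a;X_t)-q_e(a;w_t)|\le C\eta_t$. For $t=0$, this last bound follows from McDiarmid's inequality directly. With \eqref{eq:seq}, it extends the supposition to time $t+1$ if $C_0\ge C+1$. Induction and a union bound prove (i).

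(ii) Fix a small constant $\epsilon$. Choose $t_0$ so that $|\Gamma^t(w)-\rho|_\infty\le\epsilon$ for all $t\ge t_0$ and $w\in\cB\cup\{\rho\}$. Start from $\Ber(w)$ for such a $w$, and let $t_0\le t\le2t_0$. Apply (i), with a small constant $\eta$, both to this chain and to the chain restarted at $X_t$. With probability $1-e^{-cp}$, the value $q_e(a;X_{t+u})$ is within $C\epsilon$ of both $q_e(a;\rho)$ and $q_e\{a;\Gamma^u(X_t)\}$, for all $e$, $a$ and $0\le u\le n_0$. Since $|q_e(1;\rho)-q_e(0;\rho)|\le1-2c_0$,
\[
|\Gamma^{u+1}(X_t)-\rho|_\infty\le(1-2c_0)|\Gamma^u(X_t)-\rho|_\infty+C\epsilon .
\]
Thus $|\Gamma^{n_0}(X_t)-\rho|_\infty\le\epsilon_0/2+C\epsilon\le\epsilon_0$, that is, $X_t\in\cB$. The case $w=\rho$ shows that $\cB$ is not empty. Every $t\ge t_0$ is a sum of integers in $[t_0,2t_0]$, so $\PP(X_t\notin\cB)\le te^{-cp}$. This gives (ii).

(iii) Take $n=\lfloor c\log p\rfloor$, with $c\le1/2$ so small that $C_0^n\le p^{1/8}$. Restart the chain at $X_{t-n}$, which lies in $\cB$ except with probability $e^{-c_1p}$. Apply (i) with $\eta=p^{-1/4}$. Since $|\E^w\phi-\E^\rho\phi|\le C|w-\rho|_\infty$, the total error is at most $C(p^{-1/8}+r^n)\le p^{-\delta}$. \done

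\subsubsection{Proof of Lemma \ref{l:inv}}

{\it One transition.} Let $\mathbb H_1$ be the analogue of $\mathbb H$ for pairs $\zeta=(\zeta_0,\zeta_1)$ under $Q^\rho$. Let $J_1$ be the self-adjoint operator on $\mathbb H_1$ whose kernels are the pair components of $W$. Let $\Pi$ project onto functions of $\zeta_0$, and put $\Pi'=I-\Pi$. Define
\[
\ell^{ef}(\zeta)=\frac{\partial}{\partial w_f}\log Q^w_e(\zeta_1\mid\zeta_0)\Big|_{w=\rho},\qquad
(L_1h)_e=\sum_f\ell^{ef}\,\E^\rho\{(\zeta_0-\rho_f)h_f\}.
\]
Then $\ell^{ee}=0$, $|\ell^{ef}|\le Cp^{-|e\setminus f|}$ and $L_1=\Pi'L_1\Pi$.

Let $X_0\sim\Ber(w)$ with $|w-\rho|_\infty\le c_0/2$. Given the other dyads, the pair at $f$ has law proportional to $\Ber(w_f)(\zeta_0)\,Q_f^\rho(\zeta_1\mid\zeta_0)\exp\{\Delta_fW(\zeta,\cdot)\}$. By Lemma \ref{l:conf}(i), the field in the exponent is within $Cp^{-1/3}$ of its $\E^w$-mean, except with probability $Cp^2\exp(-cp^{1/3})$. The unconditional law of the pair is $Q_f^w$. Hence
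\begin{equation}\label{eq:self}
\log\frac{Q_f^w(\zeta_1\mid\zeta_0)}{Q_f^\rho(\zeta_1\mid\zeta_0)}-\E^w\{\Delta_fW(\zeta,\cdot)\}
\end{equation}
is $O(p^{-1/3})$ after centring in $\zeta$ under $Q_f^\rho$. Taking $w=\rho$ proves (i).

Now put $w=\rho+ud$ with $|d|_\infty\le1$. By regularity, \eqref{eq:self} has a bounded second derivative in $u$. A function of size $\epsilon$ with a bounded second derivative on a fixed interval has first derivative $O(\epsilon^{1/2})$. So the centred derivative of \eqref{eq:self} at $u=0$ is $O(p^{-1/6})$.

The score of $Q^w$ at $u=0$ is $h+L_1h$, where $h_g=d_g(\zeta_0-\rho_g)/\{\rho_g(1-\rho_g)\}$. The derivative is therefore $\{L_1h-J_1(h+L_1h)\}_f$. This shows that $L_1-J_1(\Pi+L_1)$ has absolute row sums $O(p^{-1/6})$. Its column sums are bounded, so its operator norm is $O(p^{-1/12})$.

Write $\approx$ for equality up to an operator of norm $O(p^{-1/12})$, and put $\cN_1=\Pi'J_1\Pi'$. Projecting the last relation with $\Pi'$ and with $\Pi$ gives
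\[
\Pi'J_1\Pi\approx(I-\cN_1)L_1,\qquad\Pi J_1\Pi\approx-\Pi J_1\Pi'L_1\approx-L_1^*(I-\cN_1)L_1.
\]
Consequently,
\begin{equation}\label{eq:fact}
I-J_1\approx(I-L_1^*)(I-\cN_1)(I-L_1).
\end{equation}

A component in the range of $\Pi'$ has the form $h_f=b_f(x_f)\{y_f-q_f(x_f;\rho)\}$. With $\varsigma_f=q_f(1-q_f)\le1/4$, we have for $f\ne g$
\[
|\E^\rho(Wh_fh_g)|=|\E^\rho(b_f\varsigma_f\,b_g\varsigma_g\,\partial_{y_f}\partial_{y_g}\cH)|\le D_{fg}\|h_f\|\,\|h_g\|.
\]
So $\|\cN_1\|\le r$. By Lemma \ref{l:mat}(i) for $D$, the blocks of $(I-\cN_1)^{-1}$ are $O(p^{-|f\setminus g|})$.

\medskip\noindent{\it Paths.} Let $\iota_s$ embed $\mathbb H_1$ in $\mathbb H$ as functions of times $s-1,s$. Then $J=\sum_s\iota_sJ_1\iota_s^*$. Define $L$ and $\cN$ from $L_1$ and $\cN_1$ in the same way. The ranges of $\iota_s\Pi'$ consist of martingale differences, so they are mutually orthogonal. This has two consequences. First, $(I-\cN)^{-1}-I$ is admissible and $(I-\cN)^{-1}\succeq I/2$. Second, \eqref{eq:fact} lifts to
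\[
I-J=(I-L^*)(I-\cN)(I-L)-\cD,
\]
where $\cD$ is admissible and $\|\cD\|\le CTp^{-1/12}$.

We next invert $I-L$. Along the path of $e$, write $\sigma_s=A_{ee}\sigma_{s-1}+\varepsilon_s$, with $\varepsilon_{-T}=\sigma_{-T}$. The $\varepsilon_s$ are martingale differences under $Q_e$. Write $\ell_s^{ef}$ for $\ell^{ef}$ at times $s-1,s$. For $f\ne e$, $\E^\rho(\varepsilon_s\ell^{ef}_{s'})$ equals $A_{ef}$ if $s=s'$ and zero otherwise.

Suppose that $h=b+Lh$, and define vectors $d_s=\{\E^\rho(\sigma_sh_f)\}_f$ and $\beta_s=\{\E^\rho(\varepsilon_sb_f)\}_f$. Then $d_{-T}=\beta_{-T}$ and $d_s=Ad_{s-1}+\beta_s$. Therefore
\[
h_e=b_e+\sum_s\ \sum_{-T\le s'<s}\ \sum_f\ell_s^{ef}\,(A^{s-1-s'}\beta_{s'})_f .
\]
So $I-L$ is invertible. By Condition \ref{c2} and Lemma \ref{l:mat}(i), $(I-L)^{-1}-I$ is admissible.

Put $\cC=(I-L)^{-1}(I-\cN)^{-1}(I-L^*)^{-1}$. Let $\cO$ map $a\in\mathbb R^S$ to the observed family $(a_f\sigma_0)_{f\in S}$, so that the kernel of $\cO^*$ consists of the hidden families. The matrix $\Sigma=\cO^*\cC\cO$ satisfies $|\Sigma|_*\le C$.

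For $b=(a_f\varepsilon_0)_{f\in S}$ we have $Lb=0$, so $\langle(I-L^*)^{-1}\cO a,b\rangle=\langle\cO a,b\rangle=\|b\|^2$. It follows that
\[
a^\top\Sigma a\ge\tfrac12\|(I-L^*)^{-1}\cO a\|^2\ge\tfrac12\|b\|^2\ge c|a|_2^2 .
\]
By Lemma \ref{l:mat}(ii), $\cS_0=\cO\Sigma^{-1}\cO^*\cC$ is admissible. Put $\cR_0=\cC-\cC\cS_0$. Then $\cO^*\cR_0=0$ and $(I-J)\cR_0=I-\cS_0-\cD\cR_0$.

Finally, let $n=12N+24$, and define
\[
\cR=\cR_0\sum_{k<n}(\cD\cR_0)^k,\qquad\cS=\cS_0\sum_{k<n}(\cD\cR_0)^k .
\]
Then $I-(I-J)\cR-\cS=(\cD\cR_0)^n$. We have $\|h\|\le\sum_f\max|h_f|$ and $\|\cR_0\|\le CT$. Admissibility also gives $\sum_g\max|(\cD h)_g|\le CTp\|h\|$. The factor in (ii) is thus at most $CT^{2n}p^{1-(n-1)/12}\le p^{-N}$. \done

\subsubsection{Proof of Lemma \ref{l:high}}

(i) Let $F_0\subset F_1$ be sets of bounded size. Let $h$ be a short-memory function that is centred in each $z_f$ with $f\in F_0$, multiplied by a bounded function that does not depend on those paths. We first show that
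\begin{equation}\label{eq:mayer}
|\E h|\le C\{p^{-\delta v(F_0)/4}+r^T\}.
\end{equation}
Condition on $X_{-T}$ and on the paths outside $F_1$. With respect to $\prod_{f\in F_1}Q_f(\cdot\mid X_{-T,f})$, the paths in $F_1$ have density proportional to
\[
\prod_{\emptyset\ne G\subset F_1}\{1+(e^{U_G}-1)\},\qquad U_G=\Delta_G\E^\rho_{F_1\setminus G}\sum_sW_s .
\]
Among the paths in $F_1$, $U_G$ depends only on those in $G$. If $|G|\ge2$, then $|U_G|\le CTp^{2-v(G)}$ by \eqref{eq:W}. On $\Omega$ we have $|U_{\{f\}}|\le CTp^{-\delta}$, since changing the other paths in $F_1$ changes each $\Lambda_{s,f}$ by $O(p^{-1})$. So on $\Omega$, $|U_G|\le p^{-\delta v(G)/4}$ for every $G$, and the normalizing constant is $1+o(1)$.

Expand the product. If the sets $G$ chosen in a term cover $F_0$, the term is $O(p^{-\delta v(F_0)/4})$. If they miss some $f\in F_0$, integrating over $z_f$ gives $O(r^T)$, by centring, short memory and geometric mixing. This proves \eqref{eq:mayer}.

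Now take $F$ and $F'$ with $k$ and $k'$ nodes outside $R$, of which $d$ are common. There are $O(p^{k+k'-d})$ such pairs. Decompose
\[
\chi_{F'}=\sum_{G\subset F\setminus F'}\Delta_G\E^\rho_{F_0}\chi_{F'},\qquad F_0=F\setminus(F'\cup G).
\]
Suppose that $G$ has $b$ nodes outside $R\cup V(F')$. Its term is $O(p^{-k'-b})$ and does not depend on the paths in $F_0$. Moreover $v(F_0)\ge k-d-b$. Multiply by $\chi_F$, apply \eqref{eq:mayer} with $F_1=F\cup F'$, and sum over the pairs. The result is at most
\[
C\sum_{d,b}p^{-d-b}\{p^{-\delta(j-d-b)/4}+r^T\}\le C(p^{-\delta j/4}+r^T).
\]

(ii) Order the dyads, and group the components with at least $M$ dyads by their first $M$ dyads. The remainder is then $\sum_{|F|=M}\chi_F$, where $\chi_F=\Delta_F\E^\rho_{F^-}\phi$ and $F^-=\{g\notin F:g<\max F\}$. Regularity gives the hypotheses of (i) for the time window $[s-T,s]$, with $j=M^{1/2}-|R|$. The event $\Omega$ covers this window, so it suffices to take $M$ large. \done

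\subsubsection{Proof of Lemma \ref{l:step}}

Consider one term of $\Psi$, with the marked leg at $f$. Regard it as a function $h$ of $z_f$, which is possible because no other leg is at $f$. Condition on all other paths, on $o_f$ and on $X_{-T,f}$. These variables determine $X_{0,S}$.

The conditional law of $z_f$ is $Q_f$, tilted by $\exp(\Lambda)$ with $\Lambda=\sum_s\Lambda_{s,f}$, and then conditioned on $o_f$ and $X_{-T,f}$. Each $\Lambda_{s,f}$ is bounded and involves two consecutive times. So this is a Markov chain whose transition probabilities before the last step are bounded below. Dropping the conditioning on $X_{-T,f}$ therefore changes the mean of $h$ by $O(r^T)$.

Let $\kappa_f$ denote joint cumulants under $Q_f(\cdot\mid o_f)$. The mean of $h$ under this law is zero, because $h$ is hidden. On $\Omega$ we have $|\Lambda|\le p^{-\delta/2}$. By Taylor's formula, for a large constant $M_0$, the tilted mean of $h$ is $\sum_{n=1}^{M_0}\kappa_f(h,\Lambda,\ldots,\Lambda)/n!$ up to a negligible term, with $n$ copies of $\Lambda$ in the $n$th summand. Truncate each $\Lambda_{s,f}$ by Lemma \ref{l:high}(ii), applied for each of the four values of its argument at $f$. Up to another negligible term, the tilted mean is
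\begin{equation}\label{eq:cumexp}
\sum_{n=1}^{M_0}\frac1{n!}\ \sum_{F_1,\ldots,F_n\ni f,\ |F_i|\le M}\ \sum_{s_1,\ldots,s_n}\kappa_f(h,W_{s_1,F_1},\ldots,W_{s_n,F_n}).
\end{equation}
The errors remain negligible after summing over the terms of $\Psi$, since a form is an average.

Let $u=\max_i|s_i|$. Among the times $0,s_1,\ldots,s_n$ there is a gap of length at least $u/n$. By short memory, $h$ can be replaced by a function of the times after the midpoint of this gap, at a cost $O(r^u)$. By geometric mixing, the variables on the two sides are then within $O(r^u)$ of being independent. So the cumulant is $O(r^u\prod_ip^{-|V(F_i)\setminus f|})$.

As in Step 2, the sum over times is therefore $\prod_ip^{-|V(F_i)\setminus f|}$ times a short-memory function. Thus \eqref{eq:cumexp}, summed over the terms of $\Psi$, is a finite sum of forms. It remains to classify them.

If some $F_i$ equals $\{f\}$, the depth increases by Lemma \ref{l:inv}(i). It also increases if the sets $V(F_i)\setminus f$ meet each other or $e\cup\iota$.

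In the remaining terms, each dyad of $F_i\setminus\{f\}$ is new and occurs in exactly one argument of the cumulant. By multilinearity, the term is centred in every new dyad and in every unmarked leg. It depends on $z_f$ only through $o_f$. Split it into its mean over $o_f$ and a part that keeps $f$ as an observed leg.

The marked leg has now been replaced by a non-empty graph that meets the old positions only at the ends of $f$. If this graph has two or more legs, it has at least three nodes, and the size increases. It has one leg only when $n=1$, $F_1=\{f,g\}$ and the mean over $o_f$ is taken. Since $h$ is hidden, that mean is $\sum_s\E^\rho_f(hW_{s,\{f,g\}})$. These terms add up to the principal part of $[J\Psi]$, and the collision part of $[J\Psi]$ has greater depth. \done

\end{document}
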